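\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dv}{div}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\cM}{\widetilde{M}}
\newcommand{\hX}{\widehat{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar curvature and the bottom $p$-spectrum]{The critical exponent for scalar curvature bounds on the bottom $p$-spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{scalar curvature, $p$-Laplacian, bottom of the spectrum, Kaimanovich entropy, hyperbolic manifold}
\subjclass[2020]{Primary 53C21; Secondary 58J50, 58J65}
\begin{abstract}
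We show that on a closed hyperbolic manifold of dimension at least four, a lower bound on the scalar curvature controls the bottom of the $p$-spectrum of the universal cover if and only if $p\leq2$.  In dimension three we prove the sharp bound for all $p\leq3$.  In high dimensions we also show that the analogous bound on the Kaimanovich entropy fails arbitrarily near certain hyperbolic metrics.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(M^n,g)$ be a closed connected Riemannian manifold and let $1<p<\infty$.  The bottom of the $p$-spectrum of the universal cover $\cM$ is
\[ \lambda_p(g) := \inf_u \frac{\int_{\cM}|\nabla u|^p}{\int_{\cM}|u|^p}, \]
where $u$ ranges over the nonzero compactly supported Lipschitz functions.  The normalized quantities $h_p:=p\lambda_p^{1/p}$ are nondecreasing in $p$ and are bounded above by the volume entropy $h$, the exponential growth rate of the volume of balls in $\cM$.  All of them equal $n-1$ for a hyperbolic metric.  If $\Ric\geq-(n-1)g$, then Bishop's inequality gives $h_p\leq h\leq n-1$.  For $p=2$ this is Cheng's estimate~\cite{Cheng}; see~\cite{JinYin} for rigidity results for other values of $p$.

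Suppose now that $M$ admits a hyperbolic metric and that we only know that $R_g\geq-n(n-1)$.  It remains true that $h_2(g)\leq n-1$.  This follows from work of Ono~\cite{Ono}, Davaux~\cite{Davaux}, and J.~Wang and Zhu~\cite{WangZhu} on the Dirac operator.  Munteanu and J.~Wang~\cite{MW1,MW2} gave proofs in dimension three which do not use spinors.  Agol, Storm and Thurston~\cite[Conjecture~12.2]{AST} conjectured that in dimension three the stronger inequality $h(g)\leq2$ holds, but Kazaras, Song and Xu~\cite{KSX} showed that $h(g)$ can be arbitrarily large.  Thus scalar curvature loses control somewhere between $h_2$ and $h$, and these results leave open the problem of finding where.

Our first result solves this problem in every dimension $n\geq4$.

\begin{thm}
 \label{thm:dichotomy}
 Let $M^n$, $n\geq4$, be a closed manifold which admits a hyperbolic metric.  Then
 \[ \sup\left\{ h_p(g) : R_g\geq-n(n-1) \right\} = \begin{cases} n-1, & \text{if $1<p\leq2$}, \\ \infty, & \text{if $p>2$}. \end{cases} \]
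\end{thm}

The new case is $p>2$.  It follows from a more general statement, which also shows that a volume bound does not restore control.

\begin{thm}
 \label{thm:flexible}
 Let $(M^n,g_0)$, $n\geq4$, be a closed Riemannian manifold with nonamenable fundamental group.  Given $p>2$ and $\eps>0$, there is a metric $g$ on $M$ such that
 \[ R_g\geq\min R_{g_0}-\eps, \qquad |\Vol(g)-\Vol(g_0)|\leq\eps, \qquad \lambda_p(g)\geq\eps^{-1} . \]
\end{thm}

The proof uses the surgery construction of Gromov--Lawson~\cite{GL} and Schoen--Yau~\cite{SY}.  We first attach many short tunnels, as in the sewing construction of Basilio, Dodziuk and Sormani~\cite{BDS}.  The exponent two arises because a tunnel of radius $\delta$ costs about $\delta^{n-2}$ in total scalar curvature, whereas its $p$-capacity is about $\delta^{n-p}$.  We then restore the topology of $M$ by much thinner surgeries on circles.

Surgery on a circle requires $n\geq4$.  Our second result shows that this restriction is essential, since in dimension three the sharp bound persists beyond $p=2$.

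\begin{thm}
 \label{thm:three}
 Let $(M^3,g)$ be a closed Riemannian manifold whose universal cover is diffeomorphic to $\bR^3$.  If $R_g\geq-6$, then $h_p(g)\leq2$ for all $1<p\leq3$.
\end{thm}

We follow the strategy of Munteanu and Wang~\cite{MW1}, who treated $p=2$ using the level sets of the Green function.  We use a $3$-harmonic function instead.  The underlying Bochner formula is due to Stern~\cite{Stern} for harmonic functions, and its use with regularized $p$-harmonic functions, $p<3$, is due to Agostiniani, Mantegazza, Mazzieri and Oronzio~\cite{AMMO}.  When $p=3$ the integral of $|\nabla u|^2$ over the level sets is constant, and we replace it by the integral of $|\nabla u|^2\log|\nabla u|$.

The metrics in Theorem~\ref{thm:flexible} have very large curvature.  Our last result shows that in high dimensions the sharp bounds also fail for negatively curved metrics.  It includes another invariant which lies between $h_2$ and $h$, namely the Kaimanovich entropy
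\[ \beta(g) := -\lim_{T\to\infty}\frac1T\int_{\cM} p_T\log p_T , \]
where $p_T$ is the heat kernel of $\Delta$ on $\cM$ with a fixed pole.  It satisfies $h_2^2\leq\beta\leq h^2$; see~\cite{Kaimanovich,Ledrappier,XWang}.

\begin{thm}
 \label{thm:local}
 Let $(M^n,g_0)$, $n\geq3$, be a closed hyperbolic manifold which contains a closed embedded two-sided totally geodesic hypersurface.  There is a smooth path $g_t$ of metrics through $g_0$ such that $R_{g_t}=-n(n-1)$ and
 \begin{enumerate}
  \item if $n\geq13$, then $\beta(g_t)>(n-1)^2$ for all small $t\neq0$;
  \item if $p>3$ and $n\geq n_0(p)$, then $h_p(g_t)>n-1$ for all small $t\neq0$.
 \end{enumerate}
\end{thm}

Such manifolds exist in every dimension~\cite{Millson}.  The closest earlier works concern the volume entropy.  Flaminio~\cite{Flaminio} computed its second variation at a hyperbolic metric, and X.~Wang and Zhu~\cite{XWangZhu} recently studied its relation to scalar curvature near such a metric.  Each conclusion of Theorem~\ref{thm:local} implies that $h(g_t)>n-1$, but we claim no novelty for that consequence.

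Some questions are left unanswered.  We do not determine the optimal range of $p$ in dimension three, and we do not expect the number $13$ in Theorem~\ref{thm:local} to be optimal.  Nor do we settle Lowe's question, recorded in~\cite{KSX}, of whether $h\leq2$ for negatively curved three-manifolds with $R\geq-6$.

\section{Some preliminary results}
\label{sec:bg}

We need three standard facts.  The first is the monotonicity of $h_p$.

\begin{lem}
 \label{lem:monotone}
 If $1<p<q$, then $h_p\leq h_q$.
\end{lem}

\begin{proof}
 Use $|u|^{q/p}$ as a test function for $\lambda_p$.  H\"older's inequality gives $\lambda_p^{1/p}\leq\frac qp\|\nabla u\|_q/\|u\|_q$.
\end{proof}

The second gives lower bounds of Barta type for $\lambda_p$ and $\beta$.  We write $p'=p/(p-1)$.

\begin{lem}
 \label{lem:barta}
 Let $W$ be a vector field and $w$ a function on $\cM$, both smooth and bounded with bounded derivatives.  Then
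 \begin{align}
  \label{eqn:barta} \lambda_p & \geq \inf\bigl(\dv W-(p-1)|W|^{p'}\bigr), \\
  \label{eqn:barta_beta} \beta & \geq \inf\bigl(4\dv W-4|W|^2+\Delta w\bigr) .
 \end{align}
\end{lem}

\begin{proof}
 Integration by parts and Young's inequality give
 \[ \int|u|^p\dv W \leq p\int|u|^{p-1}|W||\nabla u| \leq \int|\nabla u|^p+(p-1)\int|W|^{p'}|u|^p , \]
 which proves~\eqref{eqn:barta}.  Next, since $|\nabla\log p_T+2W|^2\geq0$,
 \[ \frac{d}{dT}\int(w-\log p_T)\,p_T = \int\bigl(\Delta w+|\nabla\log p_T|^2\bigr)p_T \geq \int\bigl(\Delta w+4\dv W-4|W|^2\bigr)p_T . \]
 The integrations by parts are justified by the Gaussian bounds for the heat kernel on a manifold of bounded geometry.  Averaging in $T$ proves~\eqref{eqn:barta_beta}.
\end{proof}

The third is the form in which we use nonamenability.

\begin{lem}
 \label{lem:nonamenable}
 Let $\Gamma$ be a nonamenable group with finite generating set $S$.  There is a constant $C$ such that every finitely supported function $a\colon\Gamma\to\bR$ satisfies
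 \[ \sum_{\gamma\in\Gamma}|a(\gamma)|^p \leq C\sum_{\gamma\in\Gamma}\sum_{\sigma\in S}|a(\gamma\sigma)-a(\gamma)|^p . \]
\end{lem}

\begin{proof}
 For $p=1$ this is F{\o}lner's criterion applied to the superlevel sets of $|a|$.  For $p>1$, apply the case $p=1$ to $|a|^p$ and use H\"older's inequality.
\end{proof}

\section{The behavior of $\lambda_p$ under surgery}
\label{sec:surgery}

A lower bound for $\lambda_p$ requires control of the shape of the pieces added by surgery, so we begin with a quantitative form of the Gromov--Lawson construction.

Let $(X^n,g)$ be closed.  Let $P\subset X$ be a point or an embedded circle with an orthonormal trivialization of its normal bundle, and assume that $q:=n-1-\dim P\geq2$.  Denote by $T_r$ the tube of radius $r$ about $P$ and set $\Sigma=P\times S^q$.  For small $r$, the normal exponential map identifies $T_r\setminus P$ with $(0,r)\times\Sigma$, and $g=d\rho^2+g_\rho$.  We compare $g_\rho$ with the product metric $\bar g_\rho:=g_P+\rho^2g_{S^q}$.  Two metrics are \emph{comparable} if each is at most twice the other.

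\begin{lem}
 \label{lem:neck}
 Fix $0<\alpha<q-1$.  There are constants $C=C(n,\alpha)$ and $r_0>0$ with the following property.  If $r\leq r_0$ and $0<\delta\leq r/C$, then there are a number $0<L\leq Cr$ and a metric $g'$ on $[-\delta,L+r]\times\Sigma$ such that
 \begin{enumerate}
  \item $g'=ds^2+\bar g_\delta$ near $s=-\delta$, and $g'=g$ near $\{s\geq L\}$, where $\rho=s-L+r$;
  \item $R_{g'}\geq\min R_g-C\delta^\alpha r^{-\alpha-2}$;
  \item $g'$ is comparable to $ds^2+\bar g_{f(s)}$, where $f$ is nondecreasing and $f(s)\geq(\delta+|s|)/C$.
 \end{enumerate}
 If $P$ is a point, then $r_0$ does not depend on $P$, and the volume of the neck $\{s\leq L\}$ differs from that of $T_r$ by at most $C\delta^\alpha r^{n-\alpha}$.
\end{lem}

\begin{proof}
 In Fermi coordinates the coefficients of $g$ are smooth, and they are Euclidean along $P$.  Hence $\rho^{-2}g_\rho-\rho^{-2}\bar g_\rho=O(\rho)$ in the $C^2$-norm of $\rho^{-2}\bar g_\rho$, and the mean curvature and scalar curvature of $\partial T_\rho$ satisfy
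 \[ H=q\rho^{-1}+O(1), \qquad R_\rho=q(q-1)\rho^{-2}+O(\rho^{-1}) . \]
 Recall that $R_g=R_\rho-2\partial_\rho H-H^2-|A|^2$, where $A$ is the second fundamental form.  Applying the same formula to $g'=ds^2+g_{f(s)}$ gives
 \begin{equation}
  \label{eqn:bend}
  R_{g'} = R_g+\bigl(1-(f')^2\bigr)(R_\rho-R_g)-2f''H ,
 \end{equation}
 where $R_g$, $R_\rho$ and $H$ are evaluated at $\rho=f(s)$.

 Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$.  Let $F$ solve
 \[ F''=\frac{\alpha\chi}{2}\,\frac{1-(F')^2}{F}, \qquad F(0)=1,\quad F'(0)=0 . \]
 Then $F$ is convex, $0\leq F'<1$, $F'(1)>0$, and $1-(F')^2=cF^{-\alpha}$ on $[1,\infty)$ for a constant $c>0$.  Set $f(s)=\delta F(s/\delta)$ until $f$ reaches $r/2$.  On this interval~\eqref{eqn:bend} gives
 \[ R_{g'}-R_g \geq \bigl(1-(f')^2\bigr)\bigl(q(q-1-\alpha)f^{-2}-O(f^{-1})\bigr) \geq 0 \]
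 if $r_0$ is small.  Continue $f$ as the increasing solution of
 \[ 1-(f')^2=c\,(\delta/f)^\alpha\,\zeta(f/r), \]
 where $\zeta$ is a fixed cutoff function equal to $1$ near $[0,\frac12]$ and to $0$ near $[1,\infty)$.  Define $L$ by $f(L)=r$.  Where $f\geq r/2$ we have $1-(f')^2+r|f''|\leq C(\delta/r)^\alpha$, so (2) follows there from~\eqref{eqn:bend}.

 On $[-\delta,0]$ set $f=\delta$ and interpolate from $\bar g_\delta$ to $g_\delta$ using a fixed cutoff function of $s/\delta$.  After rescaling by $\delta^{-2}$, the resulting metric is $O(\delta)$-close in $C^2$ to a product with scalar curvature $q(q-1)\geq2$.  Thus $R_{g'}\geq\delta^{-2}\geq\min R_g$ on this collar if $r_0$ is small.  Properties (1) and (3) and the bound on $L$ are clear from the construction.  The volume estimate holds because $0\leq1/f'-1\leq C(\delta/f)^\alpha$ for $s\geq\delta$.
\end{proof}

We use these necks in two ways.  Given two points, we replace the corresponding balls $T_r$ by necks and identify the two boundary spheres by an isometry.  We call the result a \emph{tunnel}.

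Given a circle of length $\ell$ with arclength parameter $\theta$, we replace $T_r$ by a neck and close it with a cap $D^2\times S^q$ carrying the metric
\[ ds^2+a(s+\delta+r)^2d\theta^2+\delta^2g_{S^q}, \qquad -\delta-r\leq s\leq-\delta . \]
Here $a\colon[0,r]\to[0,1]$ is smooth, nondecreasing and independent of $\delta$, with $a(x)=2\pi x/\ell$ near $0$ and $a=1$ near $r$.  We call the result a \emph{handle}.  The cap has scalar curvature $q(q-1)\delta^{-2}-2a''/a$, so (2) holds on the whole handle when $\delta$ is small enough.

\begin{lem}
 \label{lem:transfer}
 Let $N$ be a neck or a handle replacing $T_r$, let $N^+=N\cup(T_{2r}\setminus T_r)$, and let $u$ be a Lipschitz function on $N^+$.  Then $u|_{T_{2r}\setminus T_r}$ has a Lipschitz extension $\bar u$ to $T_{2r}$, and
 \begin{align}
  \label{eqn:extend} \int_{T_r}|\nabla\bar u|^p & \leq C\int_{T_{2r}\setminus T_r}|\nabla u|^p, \\
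  \label{eqn:hardy} \int_N|u|^p & \leq C\int_{T_{2r}\setminus T_r}|u|^p+Cr^p\int_{N^+}|\nabla u|^p .
 \end{align}
 If $p<n$ and $u$ is a Lipschitz function on a tunnel $N$, then its averages $\mu_\pm$ over the two boundary spheres, taken with respect to the round measure, satisfy
 \begin{equation}
  \label{eqn:capacity}
  |\mu_+-\mu_-|^p \leq C\delta^{p-n}\int_N|\nabla u|^p .
 \end{equation}
 The constants depend only on $n$, $p$ and $\alpha$.
\end{lem}

\begin{proof}
 By comparability we may work with the model metrics.  On each normal disc, let $\mu$ be the average of $u$ over the annulus $\{r\leq\rho\leq2r\}$ and let $u^*$ be the reflection of $u$ across $\rho=r$.  Set $\bar u=\mu+(1-\zeta(\rho/r))(u^*-\mu)$ for $\rho\leq r$.  The Poincar\'e inequality on the annulus bounds the normal derivatives of $\bar u$.  When $P$ is a circle, this extension operator commutes with $\partial_\theta$ and is bounded on $L^p$.  This proves~\eqref{eqn:extend}.

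 The model volume element on $N^+$ is $\omega(s)\,ds$ times a fixed measure on $\Sigma$, where $\omega$ is nondecreasing, and $s$ ranges over an interval of length at most $Cr$.  Hence for $s\leq L\leq s'$ and $x\in\Sigma$,
 \[ |u(s,x)|^p\omega(s) \leq C|u(s',x)|^p\omega(s')+Cr^{p-1}\int_s^{s'}|\partial_su|^p\,\omega . \]
 Integrating in $s$ and $x$ and averaging over $s'\in[L,L+r]$ proves~\eqref{eqn:hardy}.

 Finally, H\"older's inequality gives
 \[ |\mu_+-\mu_-|^p \leq C\left(\int_{-\delta}^Lf^{-\frac{n-1}{p-1}}\,ds\right)^{p-1}\int_N|\nabla u|^p . \]
 Since $p<n$ and $f\geq(\delta+|s|)/C$, this proves~\eqref{eqn:capacity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
 By Lemma~\ref{lem:monotone} we may assume that $2<p<3$.  Since $1+\frac{2}{n-2}<\frac{n}{n-p}$, we can choose $0<\alpha<n-2$ and $\tau$ such that
 \[ 1+\frac2\alpha<\tau<\frac{n}{n-p} . \]
 Let $d>0$ be small and set $\delta=d^\tau$.  Then
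 \begin{equation}
  \label{eqn:scales}
  \delta^\alpha d^{-\alpha-2}\to0 \quad\text{and}\quad d^n\delta^{p-n}\to0 \qquad\text{as $d\to0$}.
 \end{equation}
 Below, $C$ denotes constants which do not depend on $d$.

 We first attach the tunnels.  Let $S$ be a finite generating set of $\Gamma=\pi_1(M)$ and let $\{z_i\}$ be a maximal $d$-separated subset of $(M,g_0)$.  The balls $B(z_i,d/2)$ are disjoint, and the balls $B_i=B(z_i,d)$ cover $M$ with bounded multiplicity.  Let $r=cd$, where $c>0$ is a small constant depending only on $|S|$.  For each $i$ choose points $x_{i,\sigma}$ and $y_{i,\sigma}$, $\sigma\in S$, such that the $2|S|$ balls of radius $2r$ about them are disjoint and lie in $B(z_i,d/2)$.  Join $x_{i,\sigma}$ to $y_{i,\sigma}$ by a tunnel with parameters $(\alpha,r,\delta)$, and call the resulting manifold $(X,g_1)$.  There are $O(d^{-n})$ tunnels, so Lemma~\ref{lem:neck} and~\eqref{eqn:scales} give
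 \begin{equation}
  \label{eqn:X}
  R_{g_1}\geq\min R_{g_0}-o(1), \qquad \Vol(g_1)=\Vol(g_0)+o(1) .
 \end{equation}

 Fix a lift $\widetilde B_i\subset\cM$ of each $B_i$, and let $\tilde x_{i,\sigma},\tilde y_{i,\sigma}\in\widetilde B_i$ be the lifts of the chosen points.  Joining $\gamma\tilde x_{i,\sigma}$ to $\gamma\sigma\tilde y_{i,\sigma}$ by a tunnel for every $\gamma\in\Gamma$ produces a regular cover $\hX\to X$ with deck group $\Gamma$.  We claim that every compactly supported Lipschitz function $u$ on $\hX$ satisfies
 \begin{equation}
  \label{eqn:hX}
  \int_{\hX}|u|^p \leq C\bigl(d^p+d^n\delta^{p-n}\bigr)\int_{\hX}|\nabla u|^p .
 \end{equation}
 Indeed, let $\bar u$ be the function on $\cM$ given by Lemma~\ref{lem:transfer}, and let $a_i(\gamma)$ be its average over $\gamma\widetilde B_i$.  By~\eqref{eqn:hardy}, the Poincar\'e inequality on the balls $\gamma\widetilde B_i$, and~\eqref{eqn:extend},
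 \begin{equation}
  \label{eqn:discretize}
  \int_{\hX}|u|^p \leq Cd^n\sum_{i,\gamma}|a_i(\gamma)|^p+Cd^p\int_{\hX}|\nabla u|^p .
 \end{equation}
 If $\mu$ is the average of $u$ over one of the spheres of radius $r$ in $\gamma\widetilde B_i$ along which a tunnel is attached, then the trace and Poincar\'e inequalities give
 \[ |\mu-a_i(\gamma)|^p\leq Cd^{p-n}\int_{\gamma\widetilde B_i}|\nabla\bar u|^p . \]
 Since $d^{p-n}\leq\delta^{p-n}$, combining this with~\eqref{eqn:capacity} and~\eqref{eqn:extend} yields
 \[ \sum_{i,\gamma,\sigma}|a_i(\gamma\sigma)-a_i(\gamma)|^p \leq C\delta^{p-n}\int_{\hX}|\nabla u|^p . \]
 Applying Lemma~\ref{lem:nonamenable} to each $a_i$ and inserting the result into~\eqref{eqn:discretize} proves~\eqref{eqn:hX}.

 We next restore the topology.  For each $(i,\sigma)$, choose a loop $c_{i,\sigma}$ in $X$ which runs once through the corresponding tunnel, meets no other tunnel, and lifts to a closed loop in $\hX$.  By general position we may take these loops to be embedded and disjoint.  We choose the isometry identifying the two halves of each tunnel so that $c_{i,\sigma}$ preserves orientation; this does not affect~\eqref{eqn:X} or~\eqref{eqn:hX}.  Each $c_{i,\sigma}$ then has trivial normal bundle.

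 Since $n\geq4$, we may replace tubes about these loops by handles with parameters $(\frac12,r',\delta')$, where $r'\leq d$.  Call the result $(X',g)$.  Each loop meets the central sphere of its own tunnel transversely in one point and misses the others.  Hence the surgeries cancel in pairs~\cite[Theorem~5.4]{Milnor}, and $X'$ is diffeomorphic to $M$.  Taking first $r'$ and then $\delta'$ sufficiently small, we ensure that~\eqref{eqn:X} also holds for $g$.

 The loops $c_{i,\sigma}$ normally generate the kernel of the homomorphism $\pi_1(X)\to\Gamma$ associated to $\hX$.  Thus the universal cover $\widetilde{X'}$ is obtained from $\hX$ by inserting handles along all of their lifts.  Given a compactly supported Lipschitz function $u$ on $\widetilde{X'}$, apply~\eqref{eqn:hX} to the function $\bar u$ on $\hX$ given by Lemma~\ref{lem:transfer}.  The constants in that lemma do not depend on $X$ or on the loops, so
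 \[ \int_{\widetilde{X'}}|u|^p \leq C\int_{\hX}|\bar u|^p+Cd^p\int_{\widetilde{X'}}|\nabla u|^p \leq C\bigl(d^p+d^n\delta^{p-n}\bigr)\int_{\widetilde{X'}}|\nabla u|^p . \]
 By~\eqref{eqn:scales}, $\lambda_p(g)\to\infty$ as $d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
 If $p\leq2$, then $h_p(g)\leq h_2(g)\leq n-1$ by Lemma~\ref{lem:monotone} and~\cite{Davaux,WangZhu}, with equality for the hyperbolic metric.  If $p>2$, apply Theorem~\ref{thm:flexible} to the hyperbolic metric and multiply the resulting metric by $1+\eps$.
\end{proof}

\section{The estimate of $\lambda_3$ in dimension three}
\label{sec:three}

We first prove an integral inequality for solutions of a regularized $3$-Laplace equation.  It involves only first derivatives, and so it passes to the limit.  For $\eps>0$ and $G\geq0$, set $G_\eps=\sqrt{G^2+\eps^2}$ and
\[ \psi_\eps(G) := \frac{G}{G_\eps}-1-2\log\frac{G+G_\eps}{2} . \]

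\begin{lem}
 \label{lem:level}
 Let $g$ be a metric on $\bR^3$ with $R_g\geq-6$ and let $\Omega=\{1<|x|<j\}$.  Let $v\in C^\infty(\Omega)\cap C(\overline\Omega)$ solve $\dv(G_\eps\nabla v)=0$, where $G=|\nabla v|$, with $v=1$ on the inner boundary and $v=0$ on the outer boundary.  Then every nonnegative $\zeta\in C_c^\infty(0,1)$ satisfies
 \begin{equation}
  \label{eqn:level}
  \int_\Omega\xi'(v)\,G^2G_\eps\psi_\eps(G) \leq \int_\Omega\zeta(v)\left(\frac{G^3}{v^2}+3G\right)+4\pi\int_0^1\zeta ,
 \end{equation}
 where $\xi(s)=\zeta'(s)+\zeta(s)/s$.
\end{lem}

\begin{proof}
 Let $s\in(0,1)$ be a regular value and set $\Sigma_s=\{v=s\}$.  By the maximum principle, each component of $\Sigma_s$ encloses the unit ball.  Two components would therefore be nested, which again contradicts the maximum principle.  Hence $\Sigma_s$ is connected, and its Gauss curvature satisfies $\int_{\Sigma_s}K\leq4\pi$.

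 On $\{G>0\}$, set $\nu=\nabla v/G$ and $D=\partial_\nu\log G$.  Let $A$ and $H=\dv\nu$ be the second fundamental form and mean curvature of the level sets.  Then $\Delta v=G(H+D)$, and the equation for $v$ reads
 \begin{equation}
  \label{eqn:HD}
  H=-\left(1+\frac{G^2}{G_\eps^2}\right)D .
 \end{equation}
 In particular $-HD\geq\frac12H^2$.

 Set $Y=\nabla G-(\Delta v)\nu$, so that $\lp Y,\nu\rp=-GH$.  The Bochner formula and the inequality $|\nabla^2v|^2-|\nabla G|^2\geq G^2|A|^2$ give
 \begin{equation}
  \label{eqn:bochner}
  \dv Y \geq G\bigl(|A|^2+\Ric(\nu,\nu)-H^2-HD\bigr)
 \end{equation}
 on $\{G>0\}$.  This holds on $\Omega$ in the sense of distributions, with the right-hand side extended by zero.  To see this, note that $\Delta v=-G_\eps^{-2}\nabla^2v(\nabla v,\nabla v)$.  Thus $(\Delta v)\nu$ extends by zero to a locally Lipschitz vector field, and $G(H^2+HD)=H\Delta v$ is locally bounded.  For the term $\Delta G$, apply the Bochner formula to $\sqrt{G^2+\tau}$ and let $\tau\to0$ using Fatou's lemma.

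 By the Gauss equation and the inequality $|A|^2\geq\frac12H^2$,
 \begin{align*}
  |A|^2+\Ric(\nu,\nu)-H^2-HD & = \frac R2-K+\frac12|A|^2-\frac12H^2-HD \\
  & \geq -3-K+\frac14H^2 \geq -3-K-\frac{GH}{v}-\frac{G^2}{v^2} .
 \end{align*}
 Testing~\eqref{eqn:bochner} against $\zeta(v)$ and using the coarea formula and Sard's theorem yields
 \[ -\int_\Omega\xi(v)\,G^2H \leq \int_\Omega\zeta(v)\left(\frac{G^3}{v^2}+3G\right)+4\pi\int_0^1\zeta . \]
 Finally, $\psi_\eps'(G)=-(G^2+G_\eps^2)/G_\eps^3$.  Hence the equation for $v$ and~\eqref{eqn:HD} show that the locally Lipschitz vector field $\psi_\eps(G)G_\eps\nabla v$ has divergence $G^2H$.  Integrating by parts gives~\eqref{eqn:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
 By Lemma~\ref{lem:monotone} it suffices to show that $\lambda:=\lambda_3(g)\leq8/27$, and we may assume that $\lambda>0$.  Identify $\cM$ with $\bR^3$ and let $B$ be the closed unit ball.  For $j\geq2$, let $u_j$ be the $3$-harmonic function on $\Omega_j=\{1<|x|<j\}$ with boundary values as in Lemma~\ref{lem:level}, extended by $1$ and $0$.  These functions minimize the $3$-energy, so
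 \[ \lambda\int u_j^3\leq\int|\nabla u_j|^3\leq\int|\nabla u_2|^3 . \]
 By the comparison principle and interior $C^{1,\alpha}$-estimates~\cite{Tolksdorf}, $u_j$ increases to a positive continuous function $u\in L^3$ which is $3$-harmonic outside $B$, and the convergence is in $C^1_{\mathrm{loc}}(\cM\setminus B)$.

 The Ricci curvature of $\cM$ is bounded below, so the gradient estimate for positive $p$-harmonic functions~\cite{WangZhang} gives $|\nabla u|\leq Cu$ away from a neighborhood of $B$.  Since $u\in L^3$ and the volumes of unit balls are bounded below, $u\to0$ at infinity.  Write $G=|\nabla u|$.  Testing the equation against functions of $u$ shows that
 \[ \Phi:=\int_{\{u=s\}}G^2 \]
 is the same positive constant for almost every $s\in(0,1)$.

 For fixed $j$, the solutions of the regularized problem in Lemma~\ref{lem:level} are bounded in $C^{1,\alpha}(\overline\Omega_j)$ uniformly in $\eps\in(0,1]$ by~\cite{Lieberman}.  By uniqueness they converge to $u_j$ in $C^1(\overline\Omega_j)$ as $\eps\to0$.  Moreover, $u_2\leq u_j\leq u$, so the functions $\zeta(u_j)$ are supported in a fixed compact subset of $\cM\setminus B$.  Letting $\eps\to0$ and then $j\to\infty$ in~\eqref{eqn:level} gives
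 \begin{equation}
  \label{eqn:limit}
  -2\int\xi'(u)\,G^3\log G \leq \int\zeta(u)\left(\frac{G^3}{u^2}+3G\right)+4\pi\int_0^1\zeta .
 \end{equation}

 For $t<0$ define
 \[ a(t):=\int_{\{u=e^t\}}u^2, \qquad E(t):=\int_{\{u=e^t\}}G^2\log\frac Gu . \]
 Take $\zeta(s)=s\chi(\log s)$, where $\chi\in C_c^\infty(-\infty,0)$ is nonnegative.  Then $\xi'(s)\,ds=(2\chi'+\chi'')(t)\,dt$ for $t=\log s$.  By the coarea formula, the left-hand side of~\eqref{eqn:limit} equals
 \[ -2\int(2\chi'+\chi'')(\Phi t+E)\,dt = 4\Phi\int\chi\,dt-2\int(2\chi'+\chi'')E\,dt . \]
 Therefore
 \begin{equation}
  \label{eqn:ode}
  3\Phi\int\chi\,dt \leq \int\chi\,\bigl(3a+4\pi e^{2t}\bigr)\,dt+2\int(2\chi'+\chi'')E\,dt .
 \end{equation}

 We now estimate $a$ in terms of $\lambda$.  Let $\eta\in C_c^\infty(-\infty,0)$ be nonnegative.  Using $u^{2/3}\eta(\log u)$ as a test function gives
 \[ \lambda\int u^2\eta(\log u)^3 \leq \Phi\int\left|\tfrac23\eta+\eta'\right|^3dt . \]
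 Since $uG=(u^2)^{2/3}(G^3/u)^{1/3}$, H\"older's inequality yields
 \begin{equation}
  \label{eqn:area}
  \int\eta^3a\,dt = \int uG\,\eta(\log u)^3 \leq \Phi\lambda^{-\frac23}\left(\int\left|\tfrac23\eta+\eta'\right|^3dt\right)^{\frac23}\left(\int\eta^3\,dt\right)^{\frac13} .
 \end{equation}
 In particular, the integrals of $a$ over unit intervals in $(-\infty,-1]$ are uniformly bounded.  The gradient estimate and the inequality $x^2\log x\geq-1$ give $-a\leq E\leq C$ on $(-\infty,-1]$, so the same is true of $|E|$.

 Finally, let $\eta=1$ on $[-T,-2]$, with fixed transitions to zero on the two adjacent unit intervals, and take $\chi=\eta^3$.  Then~\eqref{eqn:ode} and~\eqref{eqn:area} give
 \[ 3\Phi T \leq 3\Phi\cdot\tfrac49\lambda^{-\frac23}\,T+O(1) . \]
 Letting $T\to\infty$ shows that $\lambda\leq8/27$.
\end{proof}

\section{Second-order estimates for $\beta$ and $\lambda_p$}
\label{sec:second}

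Let $(M^n,g_0)$ be as in Theorem~\ref{thm:local} and set $m=n-1$.  Unmarked norms and operators are those of $g_0$.  Bending along the totally geodesic hypersurface shows that $H^1(\pi_1(M);\bR^{n,1})\neq0$~\cite{JM}, and this group is isomorphic to the space of trace-free Codazzi tensors~\cite{Lafontaine}.  Fix such a tensor $k$, normalized so that $|k|^2$ has average one.  It is divergence-free, and commuting derivatives gives $\nabla^*\nabla k=nk$.

\begin{lem}
 \label{lem:path}
 There is a smooth path $g_t=g_0+tk+2t^2\phi\,g_0+O(t^3)$ of metrics with $R_{g_t}=-n(n-1)$.  The function $\phi$ has average $\frac{3n-4}{8n(n-1)}$.
\end{lem}

\begin{proof}
 We have $R_{g_0+tk}=-n(n-1)+O(t^2)$.  Since $\Delta-n$ is invertible, the implicit function theorem gives $g_t$ as a conformal multiple of $g_0+tk$.  The functional $\mathcal S(g)=\int\bigl(R_g+(n-1)(n-2)\bigr)\dvol_g$ is critical at $g_0$, and its second variation~\cite[Theorem~4.60]{Besse} gives
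 \[ \mathcal S(g_t)=\mathcal S(g_0)-\frac{t^2}{4}\int_M\lp\nabla^*\nabla k-2k,k\rp+O(t^3) . \]
 On the other hand, $\mathcal S(g_t)=-2m\Vol(g_t)$, and
 \[ J_t:=\frac{\dvol_{g_t}}{\dvol_{g_0}}=1+t^2\bigl(n\phi-\tfrac14|k|^2\bigr)+O(t^3) . \]
 Hence $n\phi-\frac14|k|^2$ has average $\frac{n-2}{8m}$.
\end{proof}

Fix a Busemann function $b$ on $\cM=\bH^n$ and set $e=\nabla b$, so that $\nabla e=g_0-e\otimes e$.  We call a function or vector field on $\bH^n$ \emph{admissible} if it is obtained from a smooth function or $TM$-valued field on the unit tangent bundle $SM$ by evaluation at $(x,e(x))$.  Admissible objects are bounded with bounded derivatives.  We denote by $\bE$ the average over $SM$ with respect to the Liouville measure, and by
\[ \dv_bZ:=\dv Z-m\lp Z,e\rp \]
the divergence with respect to the measure $e^{-mb}\dvol$.

\begin{lem}
 \label{lem:average}
 If $Z$ is an admissible vector field, then $\bE\dv_bZ=0$.  If $F$ is an admissible function and $\eps>0$, then there is an admissible vector field $Z'\perp e$ such that $|F+\dv Z'-\bE F|<\eps$ on $\bH^n$.
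\end{lem}

\begin{proof}
 The Liouville measure lifts to $e^{-mb_\xi}\dvol\,d\xi$ on $\bH^n\times\partial\bH^n$, where the Busemann functions $b_\xi$ vanish at a base point.  The first claim is the divergence theorem on $M$ for the average of $Z$ over the fibers of $SM$.

 The level sets of $b$ are Euclidean spaces.  Let $F_L(x)$ be the average of $F$ over the ball of radius $L$ about $x$ in its level set.  On $\bR^m$ there is a compactly supported integrable radial vector field with divergence $|B_L|^{-1}1_{B_L}-\delta_0$.  Convolving it with $F$ gives an admissible field $Z'\perp e$ such that $\dv Z'=F_L-F$.  The horospherical action is uniquely ergodic~\cite{Veech}, so $F_L\to\bE F$ uniformly as $L\to\infty$.
\end{proof}

Regard $k$ as an endomorphism and set $\kappa=\lp ke,e\rp$ and $\dot\kappa=\lp\nabla\kappa,e\rp$.

\begin{lem}
 \label{lem:identities}
 We have
 \begin{equation}
  \label{eqn:divs}
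  \dv_b(ke)=-n\kappa, \qquad \dv_b(\kappa e)=\dot\kappa, \qquad \Delta\kappa=-3n\kappa-4\dot\kappa ,
 \end{equation}
 and
 \begin{equation}
  \label{eqn:means}
  \begin{aligned}
   \bE|ke|^2&=\frac1n, & \bE\kappa^2&=\frac{2}{n(n+2)}, & \bE\kappa\dot\kappa&=0, \\
   \bE\lp\nabla\kappa,ke\rp&=\frac{2}{n+2}, & \bE|\nabla\kappa|^2&=\frac{6}{n+2}, & \bE\lp k,\nabla^2\kappa\rp&=\frac{2m}{n+2} .
  \end{aligned}
 \end{equation}
\end{lem}

\begin{proof}
 The first two identities in~\eqref{eqn:divs} follow from $\dv(ke)=\lp k,\nabla e\rp=-\kappa$ and $\dv e=m$.  Next, $\nabla\kappa=(\nabla k)(e,e)+2(ke-\kappa e)$.  The first term has divergence $-n\kappa-2\dot\kappa$ and the second has divergence $-2n\kappa-2\dot\kappa$.

 The first two identities in~\eqref{eqn:means} are averages over the unit sphere.  The other four follow from~\eqref{eqn:divs} and Lemma~\ref{lem:average}, applied in turn to $\kappa^2e$, $\kappa\,ke$, $\kappa\nabla\kappa$ and $k\nabla\kappa$.
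\end{proof}

We now expand the right-hand side of~\eqref{eqn:barta} along the path $g_t$.

\begin{lem}
 \label{lem:expand}
 Let $Z$ and $Z'$ be admissible vector fields with $Z'\perp e$.  Set $c=(m/p)^{p-1}$ and $W=cJ_t^{-1}(e+tZ+t^2Z')$.  Then, uniformly on $\bH^n$,
 \begin{multline}
  \label{eqn:expand}
  \dv_{g_t}W-(p-1)|W|_{g_t}^{p'} = \left(\frac mp\right)^p+ct\left(\dv_bZ-\frac m2\kappa\right) \\ + ct^2\left(\dv Z'-mQ+\frac{m(p-2)}{2(p-1)}N^2\right)+O(t^3),
 \end{multline}
 where $N=\lp Z,e\rp+\frac12\kappa$ and $Q=\frac12|Z|^2+\lp ke,Z\rp+\phi$.  Moreover, if $Z=-\frac{m}{2n}ke+U$, then $\dv_bZ-\frac m2\kappa=\dv_bU$ and
 \begin{equation}
  \label{eqn:EQ}
  \bE Q = c_n+\frac{n+1}{2n}\bE\lp U,ke\rp+\frac12\bE|U|^2, \qquad c_n:=\frac{n^2-n-1}{8n^3(n-1)} .
 \end{equation}
\end{lem}

\begin{proof}
 We have
 \begin{align*}
  \dv_{g_t}W & = cJ_t^{-1}\bigl(m+t\dv Z+t^2\dv Z'\bigr), \\
  |W|_{g_t}^2 & = c^2J_t^{-2}\bigl(1+2tN+2t^2Q+O(t^3)\bigr) .
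 \end{align*}
 Since $(p-1)p'c^{p'}=cm$, the contributions of $J_t$ cancel to second order, and Taylor's formula gives~\eqref{eqn:expand}.  The remaining claims follow from~\eqref{eqn:divs}, Lemma~\ref{lem:path}, and the identity
 \[ \frac{3n-4}{8n(n-1)}+\frac1n\left(\frac{m^2}{8n^2}-\frac{m}{2n}\right)=c_n . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
 Let $g_t$ be as in Lemma~\ref{lem:path}.

 For (1), apply Lemma~\ref{lem:expand} with $p=2$ and $U=\theta(3ke-4\kappa e)$, where $\theta\in\bR$.  By~\eqref{eqn:divs}, $\dv_bU=\theta\Delta\kappa$.  Set $w=-2m\theta t\kappa$.  Since $\Delta_{g_t}=\Delta-t\lp k,\nabla^2\cdot\rp+O(t^2)$, the terms of order $t$ cancel, leaving
 \[ 4\dv_{g_t}W-4|W|_{g_t}^2+\Delta_{g_t}w = m^2+2mt^2\bigl(\dv Z'-mQ+\theta\lp k,\nabla^2\kappa\rp\bigr)+O(t^3) . \]
 By~\eqref{eqn:barta_beta} and Lemma~\ref{lem:average}, it suffices to find $\theta$ such that $Q-\frac\theta m\lp k,\nabla^2\kappa\rp$ has negative average.  From~\eqref{eqn:means} we compute that
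 \[ \bE\lp U,ke\rp=\frac{3n-2}{n(n+2)}\theta, \qquad \bE|U|^2=\frac{9n+2}{n(n+2)}\theta^2 . \]
 Thus the average in question is
 \[ c_n-\frac{n^2-n+2}{2n^2(n+2)}\theta+\frac{9n+2}{2n(n+2)}\theta^2 , \]
 and its minimum over $\theta$ is
 \[ \frac{1}{8n^3}\left(\frac{n^2-n-1}{n-1}-\frac{(n^2-n+2)^2}{(n+2)(9n+2)}\right) . \]
 This is negative for $n\geq13$, because then
 \[ (n-1)(n^2-n+2)-(n+2)(9n+2)=n^3-11n^2-17n-6>0 . \]

 For (2), apply Lemma~\ref{lem:expand} with
 \[ U=\frac\theta n\bigl(\nabla\kappa-3ke+(n+3)\kappa e\bigr) . \]
 By~\eqref{eqn:divs}, $\dv_bU=0$.  By~\eqref{eqn:barta} and Lemma~\ref{lem:average}, it suffices to find $\theta$ such that $Q-\frac{p-2}{2(p-1)}N^2$ has negative average.  Here $N=\bigl(\theta+\frac1{2n}\bigr)\kappa+\frac\theta n\dot\kappa$, so~\eqref{eqn:means} gives
 \[ \bE\lp U,ke\rp=\frac{\theta}{n(n+2)}, \qquad \bE|U|^2=\frac{(2n+3)\theta^2}{n^2(n+2)}, \qquad \bE N^2\geq\frac{2\left(\theta+\frac1{2n}\right)^2}{n(n+2)} . \]
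 Inserting these into~\eqref{eqn:EQ} yields
 \[ n^2\,\bE\left(Q-\frac{p-2}{2(p-1)}N^2\right) \leq \frac18+\frac\theta2+\frac{\theta^2}{p-1}+\frac{C(p,\theta)}{n} . \]
 For $\theta=-\frac{p-1}{4}$ the first three terms sum to $\frac{3-p}{16}$.  The right-hand side is therefore negative when $p>3$ and $n$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~A. Storm, and W.~P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AMMO} V.~Agostiniani, C.~Mantegazza, L.~Mazzieri, and F.~Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{BDS} J.~Basilio, J.~Dodziuk, and C.~Sormani, \emph{Sewing Riemannian manifolds with positive scalar curvature}, J. Geom. Anal. \textbf{28} (2018).

\bibitem{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

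\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975).

\bibitem{Davaux} H.~Davaux, \emph{An optimal inequality between scalar curvature and spectrum of the Laplacian}, Math. Ann. \textbf{327} (2003).

\bibitem{Flaminio} L.~Flaminio, \emph{Local entropy rigidity for hyperbolic manifolds}, Comm. Anal. Geom. \textbf{3} (1995).

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

\bibitem{JinYin} X.~Jin and J.~Yin, \emph{Large $p$-capacitary invariants, entropy, and geometric rank}, arXiv:2604.14600.

\bibitem{JM} D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Birkh\"auser, 1987.

\bibitem{Kaimanovich} V.~A. Kaimanovich, \emph{Brownian motion and harmonic functions on covering manifolds. An entropic approach}, Soviet Math. Dokl. \textbf{33} (1986).

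\bibitem{KSX} D.~Kazaras, A.~Song, and K.~Xu, \emph{Scalar curvature and volume entropy of hyperbolic 3-manifolds}, arXiv:2312.00138.

\bibitem{Lafontaine} J.~Lafontaine, \emph{Modules de structures conformes plates et cohomologie de groupes discrets}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{297} (1983).

\bibitem{Ledrappier} F.~Ledrappier, \emph{Harmonic measures and Bowen--Margulis measures}, Israel J. Math. \textbf{71} (1990).

\bibitem{Lieberman} G.~M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988).

\bibitem{Millson} J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976).

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{MW1} O.~Munteanu and Jiaping Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

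\bibitem{MW2} O.~Munteanu and Jiaping Wang, \emph{Bottom spectrum of three-dimensional manifolds with scalar curvature lower bound}, arXiv:2406.02516.

\bibitem{Ono} K.~Ono, \emph{The scalar curvature and the spectrum of the Laplacian of spin manifolds}, Math. Ann. \textbf{281} (1988).

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979).

\bibitem{Stern} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022).

\bibitem{Tolksdorf} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984).

\bibitem{Veech} W.~A. Veech, \emph{Unique ergodicity of horospherical flows}, Amer. J. Math. \textbf{99} (1977).

\bibitem{WangZhu} Jinmin Wang and B.~Zhu, \emph{Sharp bottom spectrum and scalar curvature rigidity}, arXiv:2408.08245.

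\bibitem{XWang} X.~Wang, \emph{Harmonic functions, entropy, and a characterization of the hyperbolic space}, J. Geom. Anal. \textbf{18} (2008).

\bibitem{WangZhang} X.~Wang and L.~Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. \textbf{19} (2011).

\bibitem{XWangZhu} X.~Wang and B.~Zhu, \emph{Volume entropy and scalar curvature near a hyperbolic metric}, arXiv:2610.06466.

\end{thebibliography}
\end{document}
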